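\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\ent}{\mathrm{ent}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\e}{\mathbf{e}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{center}
{\Large\textbf{On the Exact Recovery of Chaotic Trajectories\\[2pt] from Noisy Observations}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

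\begin{abstract}
We study when the position of a deterministic chaotic system is determined by noisy observations of its entire past and future. For a general observable system we give a necessary and sufficient condition for recovery from small Gaussian noise, which locates the critical noise level within a factor of two. We then prove that recovery fails at \emph{every} level of Gaussian noise for every smooth flow with a hyperbolic SRB measure of positive entropy. This includes the Lorenz '63 equations at the classical parameters. For them, every estimator has a positive average error almost surely, and the limiting smoother gives mass zero to every stable leaf, although small bounded noise can be removed exactly. Chaos alone is not the obstruction. For a solenoid driving $m$ angles, recovery from Gaussian noise is never possible if $m\le 2$, while for every $m\ge 3$ there are open families of such systems for which it is possible below a positive noise level.
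\end{abstract}

\section{Introduction}

A deterministic system with an unknown initial condition, observed with independent errors, is the basic model of data assimilation. A central question is how much uncertainty survives when the number of observations tends to infinity; see \cite{MMP} for a survey. Upper bounds on the filtering error were obtained in \cite{SS}, and the long-time structure of the filter of a uniformly hyperbolic map is described in \cite{OKB}. Paulin, Jasra, Crisan and Beskos \cite{PJCB} proved lower bounds for the smoother and the filter of the geometric Lorenz model. They also showed that under small uniform noise its smoother shrinks onto a segment of the stable leaf through the true position. For the Lorenz equations themselves their hypotheses were tested numerically, and for Gaussian noise the limit of the smoother was left open.

The obstructions in \cite{PJCB} sit at the two ends of the observation window, where data come from one side only. Here we ask whether anything remains uncertain in between. We consider the model
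\begin{equation}\label{model}
U_n=f^n(U),\qquad Y_n=HU_n+Z_n,\qquad n\in\Z,
\end{equation}
where $U$ is drawn from an invariant measure $\mu$ of $f$, and $(Z_n)$ is i.i.d.\ noise. The main example is the time-$h$ map $f=\Psi_h$ of a differential equation. We call the law of $U_0$ given $Y=(Y_n)_{n\in\Z}$ the \emph{two-sided smoother}, and say that it \emph{concentrates} if it is almost surely a point mass. If it does not, then the mean square errors of all filters and smoothers are bounded away from zero, uniformly in the time and in the number of observations.

Our first result, Theorem \ref{thmcrit}, reduces the problem to one number $\kappa\in[0,\infty]$, the largest entropy that a perturbation of the trajectory can carry per unit of mean square distance. Gaussian noise of variance $\epsilon^2$ can be removed if $8\kappa\epsilon^2<1$, and cannot be removed if $2\kappa\epsilon^2>1$.

Our main result, Theorem \ref{thmflow}, concerns smooth flows in any dimension with a hyperbolic SRB measure of positive entropy. Their two-sided smoother does not concentrate under Gaussian noise, however small. No uniform hyperbolicity or rate of mixing is needed, and the attractor may contain equilibria. In particular the result holds unconditionally for the Lorenz '63 equations (Theorem \ref{thmlorenz}). Under Gaussian noise their limiting smoother gives mass zero to every stable leaf, in contrast with the picture found in \cite{PJCB} for uniform noise.

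The proof uses the fact that such a flow has only one neutral direction, and a restriction of this kind is necessary. Theorem \ref{thmpolya} treats a solenoid driving $m$ angles, and shows that $m=3$ is the smallest value for which Gaussian noise can be removed. We know of no earlier example of exact recovery from Gaussian noise for an SRB measure of positive entropy. The threshold has an informal explanation. An orbit that leaves the true one and then rejoins it comes back with a lag in the neutral directions. The lag goes unnoticed for $n$ steps if it is smaller than $n^{-1/2}$, which has probability about $n^{-m/2}$. The series $\sum_n n^{-m/2}$ is the one in P\'olya's theorem on random walks.

Our lower bounds are qualitative, and we do not determine their order in $\epsilon$. For the Lorenz '96 model they are conditional on the existence of a hyperbolic SRB measure, which is not known.

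Section \ref{secprel} fixes notation and Section \ref{seccomp} discusses related work. Section \ref{seccrit} proves the criterion. Section \ref{secflow} treats flows and the Lorenz equations, and Section \ref{secneutral} treats several neutral directions. Three technical lemmas are proved in the Appendix.

\subsection{Preliminaries}\label{secprel}

Throughout, $f$ is a homeomorphism of a compact set $\Lambda\subset\R^d$, $\mu$ is an invariant probability of finite entropy, and $u_n:=f^n(u)$. The map $H:\R^d\to\R^{d_o}$ is linear. The system is \emph{observable} if $U$ is almost surely a function of $(HU_n)_{n\in\Z}$. The noise is independent of $U$ and has a density $\eta$. We call it \emph{regular} if, for some $\beta<\infty$,
\[
\KL\big(\eta\,\|\,\eta(\cdot-w)\big)\le\beta\|w\|^2\quad\text{for all }w\in\R^{d_o}.
\]
Gaussian, Laplace and Student noises of any scale are regular. For any $\eta$ we set
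\[
B(w):=-\log\int\sqrt{\eta(z)\eta(z-w)}\,dz .
\]
For $N(0,\epsilon^2I)$ noise, $\beta=1/(2\epsilon^2)$ and $B(w)=\|w\|^2/(8\epsilon^2)$.

We write $\Ent$ for Shannon entropy and $I$ for mutual information. For a finite partition $\cP$, let $\cP_n(u)$ be the list of atoms containing $u_0,\dots,u_{n-1}$. If $V=(V_n)_{n\in\Z}$ is jointly stationary with $(U_n)$, the conditional entropy rate is
\[
\ent(U|V):=\sup_{\cP}\lim_{n\to\infty}\frac1n\Ent(\cP_n(U)\,|\,V).
\]
If $\ent(U|Y)>0$, the two-sided smoother does not concentrate. We use the following standard facts; see \cite{Dow} for the first two and \cite{LW} for the third.
\begin{enumerate}[(E1)]
\item The supremum is approached along any refining sequence of partitions with diameters tending to zero. The limit is unchanged if $V$ is replaced by $V_0,\dots,V_{n-1}$.
\item If $(U_n,V_n)$ is ergodic and the limit for $\cP$ equals $\alpha$, then the realised value of $\cP_n(U)$ has conditional probability $e^{-\alpha n+o(n)}$ given $V$, almost surely.
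\item A continuous factor map whose fibres have zero topological entropy preserves the entropy of every invariant measure.
\end{enumerate}

A \emph{self-joining} is a pair $(U,U')$ with both marginals $\mu$ whose law is invariant under $f\times f$. Put $D(U,U'):=\E\|HU_0-HU_0'\|^2$ and
\begin{equation}\label{kappa}
\kappa:=\sup\frac{\ent(U'|U)}{D(U,U')},
\end{equation}
the supremum being over self-joinings with $D>0$ (and $\sup\emptyset=0$). For an observable system, $D=0$ implies $U=U'$. The letter $C$ denotes constants that may change from line to line.

\subsection{Comparison with earlier work}\label{seccomp}

The closest results are due to Lalley \cite{Lal} and Lalley and Nobel \cite{LN}. They show that small bounded noise can be removed if $f$ is expansive. They also show that Gaussian noise cannot be removed if there is a \emph{homoclinic coupling}, that is, a pair $U,U'\sim\mu$ such that $0<\sum_n\|U_n-U_n'\|<\infty$ with positive probability. Both hypotheses hold for uniformly hyperbolic attractors of maps. However, the time-$h$ map of a nontrivial flow is never expansive, and a homoclinic excursion of a flow returns with a time lag that need not vanish. Any nonzero lag is eventually detected from the data. Our proof therefore uses a hierarchy of excursions whose lags cancel to higher and higher accuracy.

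Furstenberg \cite{Fur} showed that signals of zero entropy can be separated from i.i.d.\ noise; this is the case $\kappa=0$. Recovery of signals from a given set of sequences is studied in \cite{LPP}. Recoverable processes of positive entropy can be built by channel coding \cite{Kie}, but these are not SRB measures. The inequalities of Section \ref{seccrit} are stationary relatives of the bounds of Haussler and Opper \cite{HO}. Couplings of a law with itself under an information constraint also appear in recent work on majorizing measures \cite{Liu,HWW}. Lemma \ref{lemdens} is a transversality estimate in the spirit of \cite{Tsu}.

\section{A criterion for concentration}\label{seccrit}

\subsection{Results}

\begin{theorem}[Criterion for concentration]\label{thmcrit}
Suppose that the system is observable.
\begin{enumerate}[(i)]
\item If $\kappa<\infty$, then for every density $\eta$ and all sufficiently small $\epsilon>0$, the two-sided smoother concentrates under the noise $\epsilon Z_n$.
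\item If $\kappa=\infty$, then $\ent(U|Y)>0$ for every regular noise.
\item For $N(0,\epsilon^2I)$ noise, the two-sided smoother concentrates if $8\kappa\epsilon^2<1$, and $\ent(U|Y)>0$ if $2\kappa\epsilon^2>1$.
\end{enumerate}
\end{theorem}

The proof rests on two lemmas. The first does not require the coupling to be stationary, which will matter in Section \ref{secflow}.

\begin{lem}[Entropy hidden by the noise]\label{lemlow}
Let the noise be regular, and let $(U,U')$ be independent of it, with both marginals $\mu$. Fix a point in each atom of $\cP$, and let $\bar U_i'$ be the point in the atom containing $U_i'$. Then
\[
\Ent(\cP_n(U)\,|\,Y_0,\dots,Y_{n-1})\ge\Ent(\cP_n(U')\,|\,U)-\beta\sum_{i=0}^{n-1}\E\|H(U_i-\bar U_i')\|^2 .
\]
\end{lem}

\begin{proof}
Write $W=\cP_n(U)$, $W'=\cP_n(U')$ and $Y^n=(Y_0,\dots,Y_{n-1})$. Let $\tilde Y^n=(H\bar U_i'+Z_i)_{0\le i<n}$. By the variational characterisation of mutual information, data processing and the chain rule,
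\begin{align*}
I(U;Y^n)&\le\E\,\KL(P_{Y^n|U}\|P_{\tilde Y^n})\le\E\,\KL(P_{W',Y^n|U}\|P_{W',\tilde Y^n})\\
&\le I(U;W')+\beta\sum_{i=0}^{n-1}\E\|H(U_i-\bar U_i')\|^2 .
\end{align*}
Now use $\Ent(W|Y^n)\ge\Ent(W)-I(U;Y^n)$ and $\Ent(W)=\Ent(W')$.
\end{proof}

\begin{lem}[Entropy of a posterior sample]\label{lemup}
Let $U'$ be a conditionally independent copy of $U$ given $Y$. Then $(U,U')$ is a self-joining and, for any noise density,
\[
\ent(U'|U)\ge\ent(U|Y)+\E\,B(HU_0-HU_0').
\]
\end{lem}

\begin{proof}
The process $(U_n,U_n',Y_n)$ is stationary, and its law is symmetric in $U$ and $U'$. By conditional independence,
\[
\Ent(\cP_n(U')|U)=\Ent(\cP_n(U)|Y)+I(\cP_n(U');Y\,|\,U).
\]
The $Y_i$ are independent given $U$, so the last term is at least
\[
\sum_{i=0}^{n-1}I(\cP_n(U');Y_i\,|\,U)\ge n\,I(\cP_1(U');Y_0\,|\,U).
\]
Dividing by $n$ and refining $\cP$ gives $\ent(U'|U)\ge\ent(U|Y)+I(U';Y_0|U)$. Let $\nu$ be the law of $Y_0$ given $(U,U')$. By symmetry and Jensen's inequality,
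\[
I(U';Y_0|U)=\tfrac12\E\big[\KL(\nu\|\eta(\cdot-HU_0))+\KL(\nu\|\eta(\cdot-HU_0'))\big]\ge\E\,B(HU_0-HU_0').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcrit}]
Lemma \ref{lemlow} and (E1) give $\ent(U|Y)\ge\ent(U'|U)-\beta D(U,U')$ for every self-joining. Hence $\ent(U|Y)>0$ when $\beta<\kappa$. This proves (ii) and the second half of (iii).

Suppose that $B(w)\ge M\|w\|^2$ on $H(\Lambda-\Lambda)$ for some $M>\kappa$. For the joining of Lemma \ref{lemup}, $D>0$ would give $MD\le\ent(U'|U)\le\kappa D$. Thus $D=0$ and $U=U'$, which means that the smoother concentrates. This completes (iii).

For (i), note that $1-e^{-B(w)}=\int|\widehat{\sqrt\eta}(\xi)|^2(1-\cos 2\pi\xi\cdot w)\,d\xi$. It follows that $B(w)\ge c\min(\|w\|^2,1)$ for some $c>0$, and that $B(w)\to\infty$ as $\|w\|\to\infty$. For small $\epsilon$, the first fact gives $B(w/\epsilon)\ge M\|w\|^2$ when $\|w\|^2\le c/M$. The second gives it on the rest of the bounded set $H(\Lambda-\Lambda)$.
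\end{proof}

Recall that $f$ is \emph{entropy expansive} if there is $r>0$ such that all the sets $\{v\in\Lambda:\sup_{n\in\Z}\|v_n-u_n\|\le r\}$, $u\in\Lambda$, have zero topological entropy. Unlike expansiveness, this can hold for flows.

\begin{theorem}[Concentration for bounded noise]\label{thmbdd}
Suppose that $f$ is entropy expansive and that $u\mapsto(Hu_n)_{n\in\Z}$ is injective on $\Lambda$. Then there is $\epsilon>0$ such that the two-sided smoother concentrates whenever $\|Z_n\|\le\epsilon$ almost surely.
\end{theorem}

\begin{proof}
By compactness we can choose $\epsilon$ so that $\sup_n\|Hu_n-Hv_n\|\le2\epsilon$ implies $\|u-v\|\le r$. The joining of Lemma \ref{lemup} then satisfies $\sup_n\|U_n-U_n'\|\le r$. By (E3), $\ent(U'|U)=0$. Hence $\E B(HU_0-HU_0')=0$, and so $U=U'$.
\end{proof}

\subsection{Non-stationary priors}

As in \cite{PJCB}, one usually starts from a prior with a density and observes at times $n\ge0$. Suppose that $f$ extends to a continuous self-map of a compact set $\Omega\supset\Lambda$. The \emph{stable leaf} $W^s(v)$ is the set of $u$ such that $\|u_n-v_n\|\to0$ exponentially as $n\to\infty$, and $W^s(G):=\bigcup_{v\in G}W^s(v)$. We call a prior $q$ on $\Omega$ \emph{adapted} if $q(W^s(G))=1$ for every Borel set $G\subset\Lambda$ with $\mu(G)=1$.

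\begin{prop}[Transfer to adapted priors]\label{propprior}
Let $\mu$ be ergodic, let $q$ be adapted, and let $V\sim q$ be observed through $\tilde Y_n=HV_n+Z_n$, $n\ge0$.
\begin{enumerate}[(i)]
\item Suppose that the noise is regular and $\ent(U|Y)>0$. Then there is $c>0$ such that any estimators $\hat V_{i,n}$ based on the whole sequence $\tilde Y$ satisfy
\begin{equation}\label{aserr}
\liminf_{n\to\infty}\frac1n\sum_{i=0}^{n-1}\|\hat V_{i,n}-V_i\|^2\ge c\quad\text{almost surely}.
\end{equation}
Moreover, almost surely, the law of $V$ given $\tilde Y$ gives mass zero to every stable leaf.
\item If the two-sided smoother concentrates, then
\[
\frac1n\sum_{i=0}^{n-1}\E\big\|V_i-\E(V_i|\tilde Y_0,\dots,\tilde Y_{n-1})\big\|^2\to0 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
(i) First let $q=\mu$, so that $V=U$. Choose a finite partition $\cP$ of $\R^d$ with $\mu$-null boundary and $\alpha:=\lim\frac1n\Ent(\cP_n(U)|Y)>0$. Choose $\gamma>0$ so that Hamming balls of radius $\gamma n$ in $\cP^n$ have at most $e^{\alpha n/4}$ elements. Choose $\rho>0$ so that the $\rho$-neighbourhood of the boundary has measure less than $\gamma/2$, and put $c=\gamma\rho^2/2$.

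By the ergodic theorem, almost surely for large $n$, an average error below $c$ forces $\cP_n(U)$ into a Hamming ball of radius $\gamma n$ determined by $Y$. The probability that $\cP_n(U)$ lies in this ball and has conditional probability at most $e^{-\alpha n/2}$ given $Y$ is at most $e^{-\alpha n/4}$. So \eqref{aserr} follows from (E2) and the Borel--Cantelli lemma.

Let $G$ be the set of starting points in $\Lambda$ for which \eqref{aserr} holds almost surely in the noise. We have shown that $\mu(G)=1$. Let $u\in W^s(v)$ with $v\in G$. The law of the observations from $u$ has relative entropy at most $\beta\sum_{n\ge0}\|Hu_n-Hv_n\|^2<\infty$ with respect to the law from $v$. It is therefore absolutely continuous, and \eqref{aserr} holds from $u$ too. This proves \eqref{aserr} for $q$.

Finally, draw $V'$ from the law of $V$ given $\tilde Y$, using independent randomness. Apply \eqref{aserr} to $\hat V_{i,n}=V_i'$, conditionally on that randomness. Then $V'\notin W^s(V)$ almost surely, so no leaf has positive posterior mass.

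(ii) Given $\gamma>0$, choose $M$ and a bounded continuous $\psi$ with $\E\|U_M-\psi(Y_0,\dots,Y_{2M})\|^2<\gamma$. The mean square error of $\psi$ from the starting point $u$ is a continuous function of $u\in\Omega$. Its time averages converge to a constant below $\gamma$ on a set $G$ of full $\mu$-measure, and hence on $W^s(G)\cap\Omega$. Dominated convergence and the optimality of conditional expectations finish the proof.
\end{proof}

\section{Lower bounds for chaotic flows}\label{secflow}

\subsection{Results}

\begin{ass}\label{assflow}
The set $\Lambda$ and the measure $\mu$ are invariant under the flow $\Psi_t$ of a smooth vector field on $\R^d$, and $\mu$ is ergodic for $f=\Psi_h$. At least one Lyapunov exponent is positive and exactly one is zero. The measure $\mu$ is SRB, that is, its conditional measures on unstable manifolds are absolutely continuous.
\end{ass}

A measure that is ergodic for the flow is ergodic for $\Psi_h$ for all but countably many $h$, and for all $h>0$ if it is mixing. When $d=3$, the other conditions imply that the zero exponent is simple, by Ruelle's inequality.

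\begin{theorem}[Non-concentration for chaotic flows]\label{thmflow}
Under Assumption \ref{assflow}, $\ent(U|Y)>0$ for every $H$ and every regular noise. In particular, the two-sided smoother does not concentrate at any level of Gaussian noise, and the conclusions of Proposition \ref{propprior}(i) hold for every adapted prior.
\end{theorem}

\begin{rem}
Let $\Omega$ consist of the points whose forward orbits stay in a large closed ball. By absolute continuity of the stable leaves \cite{PS}, $W^s(G)\cap\Omega$ has positive volume whenever $\mu(G)=1$. Taking countable intersections, we find a $G$ that minimises this volume. Every prior with a density on the resulting set is adapted.
\end{rem}

\subsection{Switches}\label{secswitch}

The next definition will be used again in Section \ref{secneutral}. Let $(g_s)_{s\in\R^m}$ be an action of $\R^m$ on $\Lambda$ commuting with $f$. For a flow, $m=1$ and $g_s=\Psi_s$. Suppose that for some $L\ge1$,
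\[
\|g_su-g_sv\|\le L\|u-v\|\quad\text{and}\quad\|g_su-u\|\le L|s|_\infty\quad\text{whenever }|s|_\infty\le1 .
\]
Fix $\lambda\in(0,1)$ and put $C_1:=5L/(1-\lambda)$.

\begin{defn}
A \emph{switch} with parameters $(\ell,\delta,a,p,K,c)$, where $\delta,a,p\in(0,1]$ and $c>0$, is a measure $\sigma$ on quadruples $(u,u',\tau,S)$. Here $u,u'\in\Lambda$, the \emph{lag} $\tau$ lies in $\R^m$, and $S$ is a nonempty subset of the \emph{window} $\{0,\dots,\ell-1\}$. We require the following.
\begin{enumerate}[(S1)]
\item $\sigma$ has mass at least $a$, and is invariant under $(u,u',\tau,S)\mapsto(u',u,-\tau,S)$.
\item The $u$-marginal of $\sigma$ is at most $\mu$. For each fixed $S_0$, the $u$-marginal of the restriction of $\sigma$ to $\{S=S_0\}$ is at most $p\mu$.
\item Almost everywhere, $|\tau|_\infty\le\delta$ and
\[
\|u_n'-u_n\|\le\delta\lambda^{|n|}\ \text{ for }n<0,\qquad\|u_n'-g_\tau u_n\|\le\delta\lambda^{n-\ell}\ \text{ for }n\ge\ell .
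\]
\item Almost everywhere, $\sum_{n=0}^{\ell-1}\|u_n'-u_n\|^2\le K$, and $\|u_n'-u_n\|\ge c$ for $n\in S$.
\end{enumerate}
\end{defn}

Thus a switch replaces a typical orbit by another one, at cost $K$, and the set $S$ carries at least $\log(1/p)$ units of entropy. By (S3),
\begin{equation}\label{outside}
\|u_n'-u_n\|\le2L\delta\quad\text{for $n$ outside the window}.
\end{equation}
The map $(u,u',\tau,S)\mapsto(f^{-t}u,f^{-t}u',\tau,S+t)$ translates the window to $\{t,\dots,t+\ell-1\}$. By (S2), each translate can be written as $\mu(du)\,k(u;du',d\tau,dS)$, where the kernel $k$ has mass at most $1$ and gives mass at most $p$ to each value of $S$.

\begin{lem}[A cheap switch hides entropy]\label{lemsweep}
If there is a switch with $2C_1\delta\le c$, then for every regular noise,
\[
\ell\cdot\ent(U|Y)\ge2^{-m}a\log(1/p)-2\big(\beta\|H\|^2+4c^{-2}\big)\big(K+C_1^2\ell\delta^2\big).
\]
\end{lem}

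\begin{proof}
We apply the switch in $r$ consecutive windows, and use a Metropolis rule to keep the total lag small. Let $U^0=U$, and let $s_0$ be independent and uniform on $[-\delta,\delta]^m$. At step $i=1,\dots,r$, take the kernel $k_i$ of the window $\{(i-1)\ell,\dots,i\ell-1\}$ and propose $(u',\tau,S)$ from $k_i(U^{i-1};\cdot)$. With the missing probability nothing is proposed. If there is a proposal and $|s_{i-1}+\tau|_\infty\le\delta$, set $(U^i,s_i,S_i)=(u',s_{i-1}+\tau,S)$. Otherwise set $(U^i,s_i,S_i)=(U^{i-1},s_{i-1},\emptyset)$.

By the symmetry in (S1), each step is reversible for the product of $\mu$ and the uniform law on the cube. Hence $U':=U^r$ has law $\mu$, and $\PP(S_i\ne\emptyset)\ge2^{-m}a$. Given everything before step $i$, each nonempty value of $S_i$ has probability at most $p$. So $\mathcal S:=\bigcup_iS_i$ satisfies
\begin{equation}\label{entS}
\Ent(\mathcal S\,|\,U)\ge r\,2^{-m}a\log(1/p).
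\end{equation}

Let $n$ lie in window $i$. For $j<i$, (S3) gives
\[
\|g_{-s_j}U_n^j-g_{-s_{j-1}}U_n^{j-1}\|\le L\delta\lambda^{n-j\ell}.
\]
Summing, we obtain $\|U_n^{i-1}-U_n\|\le2L\delta+L\delta/(1-\lambda)$. Applying (S3) to the steps $j>i$ gives $\|U_n'-U_n^i\|\le\delta/(1-\lambda)$. Take $\cP$ of diameter at most $\delta$, and define $\bar U_n'$ as in Lemma \ref{lemlow}. Then $\|U_n-\bar U_n'\|$ differs from $\|U_n^i-U_n^{i-1}\|$ by at most $C_1\delta$. By (S4),
\[
\Delta:=\sum_{n=0}^{r\ell-1}\E\|U_n-\bar U_n'\|^2\le2r(K+C_1^2\ell\delta^2),
\]
and $\mathcal S$ is contained in $F:=\{0\le n<r\ell:\|U_n-\bar U_n'\|\ge c/2\}$.

The set $F$ is a function of $U$ and $\cP_{r\ell}(U')$. Therefore $\Ent(\mathcal S\,|\,U,\cP_{r\ell}(U'))\le\E|F|\le4c^{-2}\Delta$, and so
\[
\Ent(\cP_{r\ell}(U')\,|\,U)\ge\Ent(\mathcal S\,|\,U)-4c^{-2}\Delta .
\]
Combine this with \eqref{entS} and Lemma \ref{lemlow}, divide by $r$, and let $r\to\infty$.
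\end{proof}

We need switches whose entropy is arbitrarily large compared with their cost. The next lemma is the key step. It compares two excursions from the same orbit that have nearly equal lags. This roughly doubles the cost and more than doubles the entropy.

\begin{lem}[Doubling]\label{lemdouble}
Let $m=1$, and suppose that there is a switch with $2L\lambda^\ell\le1$ and $2L\delta<c$. Let $2\le J\le M$ be integers with $J/M<a$. Then there is a switch with parameters
\begin{gather*}
\ell'=3M\ell,\qquad\delta'=2\delta/J,\qquad a'=a-J/M,\qquad p'=2p^2/M,\\
\sqrt{K'}=\sqrt{2K}+4L\delta\sqrt{\ell'},\qquad c'=c-2L\delta .
\end{gather*}
\end{lem}

\begin{proof}
Divide $\{M\ell,\dots,2M\ell-1\}$ into $M$ windows of length $\ell$, with kernels $k_1,\dots,k_M$. Divide $[-\delta,\delta]$ into $J$ intervals of length $\delta'$. Let $k_{i,b}$ be the restriction of $k_i$ to lags in interval $b$. Let $w_{i,b}(u)\le1$ be its mass, and put $w_b=\sum_iw_{i,b}$. Define $\sigma'$ as the image of
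\[
\frac1M\sum_{b=1}^J\sum_{i\ne j}\mu(du)\,\frac{k_{i,b}(u;dv,d\tau,dS)\;k_{j,b}(u;dv',d\tau',dS')}{\max(1,w_b(u))}
\]
under the map to $(v,v',\tau'-\tau,S\cup S')$.

\emph{(S1).} The symmetry is clear. Since $\sum_iw_{i,b}^2\le\min(w_b,w_b^2)$, the mass of $\sigma'$ is
\[
\frac1M\sum_b\int\frac{w_b^2-\sum_iw_{i,b}^2}{\max(1,w_b)}\,d\mu\ge\frac1M\sum_b\int(w_b-1)\,d\mu\ge a-\frac JM .
\]

\emph{(S2).} By (S1), the bounds in (S2) also hold for the $u'$-marginal of $\sigma$. Since $\sum_{j\ne i}w_{j,b}\le\max(1,w_b)$, the $v$-marginal of $\sigma'$ is at most $M^{-1}\sum_i\mu=\mu$. The union $S\cup S'$ determines $(i,S)$ and $(j,S')$ up to their order. For each order, prescribing $S'$ contributes a factor at most $p$, and prescribing $S$ then leaves a $v$-marginal at most $p\mu$. This gives the bound $2p^2\mu/M$.

\emph{(S3).} We have $|\tau'-\tau|\le\delta'$. For $n<0$, comparison with $u_n$ gives $\|v_n'-v_n\|\le2\delta\lambda^{M\ell+|n|}$. For $n\ge\ell'$,
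\[
\|v_n'-g_{\tau'-\tau}v_n\|\le\|v_n'-g_{\tau'}u_n\|+L\|g_\tau u_n-v_n\|\le2L\delta\lambda^{M\ell}\lambda^{n-\ell'} .
\]
These bounds suffice, because $L\lambda^{M\ell}\le2^{-M}\le1/J$.

\emph{(S4).} By \eqref{outside}, $\|v_n'-v_n\|$ is within $2L\delta$ of $\|v_n-u_n\|$ in window $i$, and within $2L\delta$ of $\|v_n'-u_n\|$ in window $j$. Elsewhere it is at most $4L\delta$. This gives $c'$. Since the two windows are disjoint, Minkowski's inequality gives $K'$.
\end{proof}

Assumption \ref{assflow} enters only through the following lemma, proved in Section \ref{appswitch}.

\begin{lem}[Existence of a switch]\label{leminit}
Under Assumption \ref{assflow} there are $\lambda\in(0,1)$ and $c_0>0$ with the following property. For every $\delta_0\in(0,1]$ there is a switch with parameters $(\ell_0,\delta_0,a_0,1,K_0,c_0)$, for some $a_0>0$, $K_0<\infty$ and $\ell_0$ with $2L\lambda^{\ell_0}\le1$.
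\end{lem}

\begin{proof}[Proof of Theorem \ref{thmflow}]
Take the switch of Lemma \ref{leminit} with $\delta_0\le c_0/(4C_1)$, and an integer $Q\ge4/a_0$. Apply Lemma \ref{lemdouble} repeatedly, using at step $j\ge0$ the values
\[
J_j=48\,Q\,2^j\,2^{2^j},\qquad M_j=Q\,2^jJ_j .
\]
Denote the successive parameters by $(\ell_j,\delta_j,a_j,p_j,K_j,c_j)$. We have $\sum_jJ_j/M_j\le a_0/2$ and $\sum_j\delta_j\le2\delta_0$. Hence $a_j\ge a_0/2$ and $c_j\ge c_0/2\ge2C_1\delta_j$, so Lemmas \ref{lemsweep} and \ref{lemdouble} apply at every step.

Since $12M_{j+1}=J_j^2$, the number $A:=\delta_j^2\ell_{j+1}$ does not depend on $j$. Thus $\ell_j\delta_j^2\le A$ and $\sqrt{K_{j+1}}=\sqrt{2K_j}+4L\sqrt A$, which gives $K_j\le C2^j$. On the other hand,
\[
\log_2(1/p_{j+1})\ge2\log_2(1/p_j)+2^j,\qquad\text{so}\qquad\log_2(1/p_j)\ge j\,2^{j-1}.
\]
By Lemma \ref{lemsweep},
\[
\ell_j\cdot\ent(U|Y)\ge2^j\Big(\frac{a_0\log2}{8}\,j-C(\beta\|H\|^2+1)\Big),
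\]
and the right hand side is positive for large $j$.
\end{proof}

\subsection{Application to the Lorenz '63 model}

Consider the equations
\[
\dot x=10(y-x),\qquad\dot y=28x-y-xz,\qquad\dot z=xy-\tfrac83z .
\]
We use the following known facts. The flow has a singular hyperbolic attractor $\Lambda$ \cite{Tuc}. It carries an SRB measure $\mu$ with one positive, one zero and one negative exponent, and Lebesgue almost every orbit in the basin of $\Lambda$ equidistributes to $\mu$ \cite{Tuc,APPV}. The measure is mixing \cite{LMP}. Near $\Lambda$, the local stable leaves form a $C^1$ foliation \cite{AM}. Finally, $\Psi_1$ is entropy expansive on $\Lambda$ \cite[Theorem A]{PYY}, and by uniform continuity so is every $\Psi_h$. Let $\Omega\supset\Lambda$ be a compact forward invariant subset of the basin.

\begin{theorem}[The Lorenz '63 equations]\label{thmlorenz}
Let $h>0$, and let $q$ be any prior with a Lebesgue density on $\Omega$.
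\begin{enumerate}[(i)]
\item For every $H$ and every regular noise, the two-sided smoother does not concentrate. Under $q$, all estimators satisfy \eqref{aserr}, and the limiting smoother almost surely gives mass zero to every stable leaf.
\item Suppose that $H$ is injective, or that $H$ is the first coordinate and $h$ is small. If the noise is supported in a sufficiently small ball, then the two-sided smoother concentrates, and under $q$ the average mean square smoothing error tends to zero.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that $q$ is adapted. Let $\mu(G)=1$. We may assume that $\Psi_tG=G$ for all rational $t$. By Fubini's theorem and property (P1) in Section \ref{appswitch}, for $\mu$-almost every $v$, the set $G$ has full area in the surface obtained by flowing the local unstable curve of $v$ for a short time. This surface is transverse to the $C^1$ stable foliation, so $W^s(G)$ has full volume near $v$. Hence $W^s(G)$ has full volume in an open set $O$ with $\mu(O)=1$. Almost every $u\in\Omega$ visits $O$ at a rational time, and avoids the null set $O\setminus W^s(G)$ at all rational times. Such a $u$ belongs to $W^s(G)$.

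Part (i) now follows from Theorem \ref{thmflow}. Part (ii) follows from Theorem \ref{thmbdd} and Proposition \ref{propprior}(ii), once we check injectivity for the first coordinate. We argue as in \cite{HOT}. The difference $\Delta(t)$ of two solutions in $\Lambda$ satisfies
\[
\tfrac12\tfrac{d}{dt}\|\Delta\|^2\le-\|\Delta\|^2+C|\Delta_1|\,\|\Delta\| .
\]
If $\Delta_1(nh)=0$ for all $n\in\Z$, then Gr\"onwall's inequality gives $|\Delta_1|\le Ch\|\Delta\|$ at all times. For small $h$ we obtain $\frac{d}{dt}\|\Delta\|^2\le-\|\Delta\|^2$ on $\R$. Since $\Delta$ is bounded, it vanishes.
\end{proof}

\section{Systems with several neutral directions}\label{secneutral}

\subsection{Introduction to the model}

Let $k,m\ge1$ and $b\ge2$ be integers, and let $\Phi:\T^k\to\R^m$ be smooth, where $\T=\R/\Z$. We embed tori in Euclidean space by $\e(x)=(e^{2\pi ix_1},e^{2\pi ix_2},\dots)$, and write $|\cdot|$ for the distance to zero on a torus. On the set $\Omega$ of points $(x,z,\theta)\in\T^k\times\mathbb C^k\times\T^m$ with $|z|_\infty\le2$, define
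\[
f(x,z,\theta)=\big(bx,\ b^{-2}z+\e(x),\ \theta+\Phi(x)\big),\qquad H(x,z,\theta)=(\e(x),\e(\theta)).
\]
This is a Smale solenoid driving $m$ angles. It is a diffeomorphism onto its image, with attractor $\Lambda=\bigcap_nf^n\Omega$, and it commutes with $g_s(x,z,\theta)=(x,z,\theta+s)$.

Let the \emph{digits} $(\omega_n)_{n\in\Z}$ be i.i.d.\ and uniform on $\{0,\dots,b-1\}^k$, let $\theta_0$ be independent and uniform, and put
\[
x_n=\sum_{j\ge0}b^{-j-1}\omega_{n+j},\qquad z_n=\sum_{j\ge0}b^{-2j}\e(x_{n-1-j}).
\]
The law $\mu$ of $(x_0,z_0,\theta_0)$ is an SRB measure with entropy $k\log b$ and exactly $m$ zero exponents. The system is observable. Every prior with a density on $\Omega$ is adapted, because $z$ is contracted and $(x_0,\theta_0)$ is uniform under $\mu$.

\begin{theorem}[Three neutral directions are needed, and suffice]\label{thmpolya}\leavevmode
\begin{enumerate}[(i)]
\item If $m\le2$, then for all $k$, $b$ and $\Phi$, we have $\ent(U|Y)>0$ for every regular noise.
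\item Let $m\ge3$ and $k\ge5m$. For $\Phi$ in an open dense subset of $C^\infty(\T^k,\R^m)$ and all $b\ge b_0(\Phi)$, the measure $\mu$ is ergodic and $0<\kappa<\infty$. Here $b_0$ is locally bounded. Thus the two-sided smoother concentrates under small Gaussian noise, and does not concentrate under large Gaussian noise.
\end{enumerate}
\end{theorem}

\subsection{Lower bounds for at most two neutral directions}

\begin{proof}[Proof of Theorem \ref{thmpolya}(i)]
Change finitely many digits of $u$, at times between $t_-$ and $t_+$, and choose $\theta_0'$ so that $\theta_n'-\theta_n\to0$ as $n\to-\infty$. The new point $u'$ has lag $\tau=\sum_n[\Phi(x_n')-\Phi(x_n)]$, and
\begin{equation}\label{tails}
\|u_n'-u_n\|\le Cb^{n-t_-}\ \ (n\le t_-),\qquad\|u_n'-g_\tau u_n\|\le Cb^{t_+-n}\ \ (n>t_+).
\end{equation}
If the change is a permutation of the digit words in a fixed window, then $u\mapsto u'$ preserves $\mu$.

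For a word $\alpha$ of length $\ell$, pad it with zeros and let $T(\alpha)=\sum_{n\in\Z}[\Phi(x_n)-\Phi(0)]$. Then $|T(\alpha)|_\infty\le C\ell$. If $\alpha$ and $\alpha'$ differ only in their middle thirds, then whatever the other digits are, replacing $\alpha$ by $\alpha'$ has lag
\begin{equation}\label{lagT}
T(\alpha')-T(\alpha)+O(b^{-\ell/3}).
\end{equation}

Below, $\ell$ and $N$ are large powers of $3$. An \emph{$(N,a,K)$-swap} is a fixed-point-free involution of a set containing at least a proportion $a$ of the words of length $N$. It must alter only the middle third, and for all choices of the other digits it must satisfy
\[
|\tau|_\infty\le N^{-1/2},\qquad\sum_{n=0}^{N-1}\|u_n'-u_n\|^2\le K .
\]

\emph{Step 1. There is an $(N,\frac12,C\log N)$-swap.} Choose $\ell$ with $12\log_2N\le\ell<36\log_2N$. Group the words of length $\ell$ by their outer thirds and by the cell containing $T(\alpha)$ in a grid of side $\frac12N^{-1/2}$. For given outer thirds there are at least $N^4$ words and at most $C\ell^2N$ cells. Pairing the words inside each group therefore pairs at least half of them. Apply this pairing at a fixed place in the middle third of a word of length $N$. The required bounds follow from \eqref{tails} and \eqref{lagT}.

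\emph{Step 2. If $9\ell\le N\le2^{\ell/2}$, then an $(\ell,a,K)$-swap $\iota$ yields an $(N,a^2/600,4K+C)$-swap.} For $\alpha$ in the domain of $\iota$, put $\tau(\alpha)=T(\iota\alpha)-T(\alpha)$. Then $|\tau(\alpha)|_\infty\le\ell^{-1/2}$ and $\tau(\iota\alpha)=-\tau(\alpha)$. Call a concatenation $\alpha\alpha'$ of two such words \emph{good} if
\[
|\tau(\alpha)+\tau(\alpha')|_\infty\le\tfrac12N^{-1/2}.
\]
The set of good words is invariant under $\iota\times\iota$. Since $m\le2$, the range of $\tau$ is covered by $25N/\ell$ cells of side $\frac12N^{-1/2}$. The word $\alpha\alpha'$ is good whenever $\tau(\alpha)$ and $\tau(\iota\alpha')$ share a cell. By the Cauchy--Schwarz inequality, the proportion of good words is at least $a^2\ell/(25N)$.

The middle third of a word of length $N$ contains at least $N/(12\ell)$ disjoint slots of length $2\ell$. By independence, one of them is good with probability at least $1-e^{-a^2/300}\ge a^2/600$. Applying $\iota\times\iota$ to the first good slot is an involution. By \eqref{lagT}, its lag is at most $\frac12N^{-1/2}+Cb^{-\ell/3}\le N^{-1/2}$. By \eqref{tails}, each half of the slot moves the orbit by at most $C\ell^{-1/2}$ during the other half, and outside the slot the orbit moves by at most $CN^{-1/2}$. So the cost is at most $4K+C$.

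Let $S$ consist of the last altered time in each half of the slot. At these two times, $x_n'-x_n$ is within $Cb^{-2\ell/3}$ of $b^{-1}\Z^k\setminus\Z^k$, so $\|u_n'-u_n\|\ge1/b$. The set $S$ is preserved by the involution, and the distance between its elements lies in $(2\ell/3,4\ell/3)$. Hence $S$ determines $\ell$.

\emph{Step 3.} Start from Step 1 and apply Step 2 twice, each time with $\ell$ related to $N$ as in Step 1. This gives, for all large $N$, an $(N,a,C\log\log\log N)$-swap with $a>0$ independent of $N$. Now apply Step 2 once more, separately for each $\ell\in[\sqrt N,N/9]$. The number $R$ of these values is at least $(\log N)/C$.

Each resulting swap defines a measure on quadruples $(u,u',\tau,S)$, as the image of $\mu$ restricted to its domain. Let $\sigma$ be the average of these $R$ measures. Since $S$ determines $\ell$, and by \eqref{tails}, $\sigma$ is a switch for $\lambda=1/b$ with parameters
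\[
\big(N,\ N^{-1/2},\ a^2/600,\ 1/R,\ C\log\log\log N,\ 1/b\big).
\]
Its entropy $\log R\ge\log\log N-C$ dominates its cost. Lemma \ref{lemsweep}, with $N$ large, gives $\ent(U|Y)>0$.
\end{proof}

\subsection{Upper bounds for at least three neutral directions}

\begin{ass}\label{assphi}
There is $c_\Phi>0$ such that for all $x,x'\in\T^k$ and all unit vectors $\xi\in\R^m$, the matrix $\nabla^2(\xi\cdot\Phi)(x')-\nabla^2(\xi\cdot\Phi)(x)$ has at least $2m+1$ singular values that are at least $c_\Phi|x-x'|$.
\end{ass}

The next two lemmas are proved in Section \ref{appdens}. The second says that the lag of an excursion is rarely small.

\begin{lem}[Genericity]\label{lemgen}
If $m\ge3$ and $k\ge5m$, then Assumption \ref{assphi} holds on an open dense subset of $C^\infty(\T^k,\R^m)$.
\end{lem}

\begin{lem}[Lags have bounded densities]\label{lemdens}
Under Assumption \ref{assphi} there is a locally bounded $b_0(\Phi)$ such that for each $b\ge b_0(\Phi)$ the following holds for some $C_0<\infty$. Let $t\ge0$ and $w_0,\dots,w_t\in\R^k$, with $w_t\in b^{-1}\Z^k\setminus\Z^k$. Given $\omega_0,\dots,\omega_t$, the variable
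\[
F=\sum_{n=0}^t\big[\Phi(x_n+w_n)-\Phi(x_n)\big]\bmod\Z^m
\]
has a density on $\T^m$ bounded by $C_0$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thmpolya}(ii)]
Let $\Phi$ and $b$ be as in the two lemmas, and let $(U,U')$ be a self-joining. We bound $\ent(U'|U)$ by a Peierls-type count of the ways in which $U'$ can differ from $U$.

\emph{Error digits.} Let $w_n\in[-\frac12,\frac12)^k$ represent $x_n'-x_n$, and put $\vartheta_n=\theta_n'-\theta_n\in\T^m$. The vectors $\zeta_n:=bw_n-w_{n+1}$ are integral, with $|\zeta_n|_\infty<b$, and
\begin{equation}\label{wexp}
w_n=\sum_{j=n}^{t-1}b^{n-j-1}\zeta_j+b^{n-t}w_t\qquad(n\le t).
\end{equation}
Since $\PP(\zeta_0\ne0)\le\E\|\zeta_0\|^2\le(b+1)^2\E\|w_0\|^2$, we have
\begin{equation}\label{Dbound}
\PP(\zeta_0\ne0)+\E|\vartheta_0|^2\le C\,D(U,U').
\end{equation}
By \eqref{wexp}, $U$ and $(\zeta_n)_{n\in\Z}$ determine $x'$ and $z'$. The remaining coordinate $\theta'$ moves by isometries. So (E3) gives
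\begin{equation}\label{entzeta}
\ent(U'|U)=\lim_{N\to\infty}\frac1N\Ent(\zeta_0,\dots,\zeta_{N-1}\,|\,U).
\end{equation}

\emph{Weights.} Fix $N$. A \emph{pattern} $\pi$ is a deterministic list $(\varphi,\zeta_0,\dots,\zeta_{N-1})$, with $\varphi\in(N^{-1}\Z/\Z)^m$, $\zeta_n\in\Z^k$ and $|\zeta_n|_\infty<b$. Let $t_1<\dots<t_r$ be the times at which $\zeta_n\ne0$. Put $t_{r+1}=N$ and $n_i=t_{i+1}-t_i$, and define
\[
F_i=\varphi+\sum_{n=0}^{t_i}\Big[\Phi\Big(x_n+\sum_{j=n}^{t_i}b^{n-j-1}\zeta_j\Big)-\Phi(x_n)\Big]\in\T^m .
\]
Let $\hat F_i$ be the same expression with the digits $\omega_n$, $n\ge t_{i+1}$, replaced by zero. Then $|F_i-\hat F_i|\le Cb^{-n_i}$. For a constant $\rho\in(0,1)$, give $\pi$ the weight
\[
Q(\pi,U)=\prod_{i=1}^r\rho\exp\big(-n_i|\hat F_i|^2\big).
\]
The $i$th factor depends only on $\omega_0,\dots,\omega_{t_{i+1}-1}$. By Lemma \ref{lemdens}, its conditional expectation given $\omega_0,\dots,\omega_{t_i}$ is at most
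\[
C\rho\int_{\T^m}e^{-n_i|y|^2/2}\,dy\le C\rho\,n_i^{-m/2}.
\]
Conditioning successively from $i=r$ down to $i=1$ gives $\E Q(\pi,U)\le\prod_iC\rho\,n_i^{-m/2}$. Since $m\ge3$, we can choose $\rho$ so that $C\rho(2b)^k\sum_{n\ge1}n^{-m/2}\le\frac12$. A pattern is determined by $\varphi$, the gaps $n_i$ and the values $\zeta_{t_i}$. Hence
\begin{equation}\label{sumQ}
\E\sum_\pi Q(\pi,U)\le N^m\sum_{r\ge0}2^{-r}=2N^m .
\end{equation}

\emph{The realised pattern.} Let $\Pi$ consist of a grid point nearest to $\vartheta_0$ and the actual error digits. For this pattern, \eqref{wexp} with $t=t_{i+1}$ shows that
\[
|\vartheta_n-\hat F_i|\le C\big(N^{-1}+b^{n-t_{i+1}}\big)\qquad\text{for }t_i<n\le t_{i+1}.
\]
Squaring and summing over $n$ and $i$, we get
\[
-\log Q(\Pi,U)\le Cr+2\sum_{n=1}^N|\vartheta_n|^2+C .
\]
By Gibbs' inequality, applied conditionally on $U$,
\[
\Ent(\Pi\,|\,U)\le\E\big[-\log Q(\Pi,U)\big]+\E\log\sum_\pi Q(\pi,U).
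\]
We have $\E r=N\,\PP(\zeta_0\ne0)$. By \eqref{Dbound}, \eqref{sumQ} and Jensen's inequality, the right hand side is at most $CN\,D(U,U')+C+\log(2N^m)$. By \eqref{entzeta}, $\ent(U'|U)\le C\,D(U,U')$. The constant does not depend on the joining, so $\kappa<\infty$. The independent joining shows that $\kappa>0$.

\emph{Ergodicity.} The system is the natural extension of its $(x,\theta)$ factor. If that factor were not ergodic, a Fourier expansion in $\theta$ would give $\xi\in\Z^m\setminus\{0\}$ and a measurable $G$ of modulus one with $G(bx)=e^{2\pi i\xi\cdot\Phi(x)}G(x)$. Obtain $x'$ from $x$ by adding $1$ modulo $b$ to the first entry of $\omega_t$. With $w_n=x_n'-x_n$ in Lemma \ref{lemdens}, we have $e^{2\pi i\xi\cdot F}=G(x_0)/G(x_0')$. By Lusin's theorem this tends to $1$ in probability as $t\to\infty$, which contradicts the bound on the density of $F$.

The statements about the smoother now follow from Theorem \ref{thmcrit}.
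\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of the existence of a switch}\label{appswitch}

Let $W^u(u)$ be the set of $v$ such that $\|v_{-n}-u_{-n}\|\to0$ exponentially. For $\mu$-almost every $u$ it is an immersed manifold. The words bounded, open and null will refer to its intrinsic metric and volume. Under Assumption \ref{assflow}, Pesin theory provides the following.
\begin{enumerate}[(P1)]
\item (\cite{LS,LY}.) There is a measurable partition $\mathcal A$ such that, for $\mu$-almost every $u$, the atoms $\mathcal A_n(u)$ of $f^n\mathcal A$ increase with $n$, lie in $W^u(u)$, and eventually contain any given bounded subset of $W^u(u)$. The conditional measure $\mu_u^n$ on $\mathcal A_n(u)$ is equivalent to volume. The entropy of $\mu$ is positive and equals $\Ent(\mathcal A|f\mathcal A)$. In particular, a Borel set is $\mu$-null if and only if it is null in $W^u(u)$ for $\mu$-almost every $u$.
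\item (\cite{BP,PS}.) There are $s_0>0$, a compact set $P$ with $\mu(P)>0$, and uniformly bounded open discs $V^u(u)\subset W^u(u)$ and $V^s(u)\subset W^s(u)$ around $u$, continuous in $u\in P$, with two properties. For $u,v\in P$, the disc $V^u(v)$ meets $\bigcup_{|s|<s_0}\Psi_sV^s(u)$ in exactly one point $[v,u]$. For $v,w\in P$, under the map $u\mapsto[v,u]$ from $P\cap V^u(w)$ to $V^u(v)$, preimages of null sets are null.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{leminit}]
\emph{Step 1. The set $P\cap W^u(u)$ is unbounded for almost every $u\in P$.} By the reverse martingale theorem, $\mu_u^n(P)$ has a positive limit for almost every $u\in P$. Let $\psi(u)=-\log\mu_u^1(\mathcal A_0(u))$, which has positive integral by (P1). For fixed $j$, the ergodic theorem gives
\[
-\log\mu_u^n(\mathcal A_j(u))=\sum_{i=j}^{n-1}\psi(f^{-i}u)\to\infty .
\]
Thus $P\cap W^u(u)$ is contained in no $\mathcal A_j(u)$, and so it is unbounded.

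\emph{Step 2. A nonsingular excursion.} By Step 1 and measurable selection, for almost every $u\in P$ we can choose $v(u)\in P\cap W^u(u)$ with $u\notin V^u(v(u))$. Put $\Theta u=[v(u),u]$. Then
\[
\Theta u\ne u,\qquad\Theta u\in W^u(u)\cap W^s(\Psi_{\tau(u)}u),
\]
for a measurable function $\tau$ with $|\tau|<s_0$.

We claim that $\Theta$ maps $\mu|_P$ to a measure that is absolutely continuous with respect to $\mu$. Let $\mu(E)=0$, and let $W$ be an unstable manifold in which $E$ is null. Countably many of the discs $V^u(v)$, $v\in P\cap W$, say $V^u(v^i)$, have the same union as all of them. If $u\in P\cap W$ and $\Theta u\in E$, then $u\in V^u(v^i)$ and $\Theta u=[v^j,u]$ for some $i,j$. By (P2), $\Theta^{-1}E$ is null in $W$. By (P1), $\mu(\Theta^{-1}E)=0$.

Choose $A\subset P$ of positive measure, $c_0>0$, $\lambda\in(0,1)$ and $C$ such that for $u\in A$ and $n\ge0$,
\[
\|\Theta u-u\|\ge2c_0,\qquad\|(\Theta u)_{-n}-u_{-n}\|\le C\lambda^n,\qquad\|(\Theta u)_n-\Psi_{\tau(u)}u_n\|\le C\lambda^n .
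\]

\emph{Step 3. Making the lag small.} Given $\delta_0$, choose $A'\subset A$ of positive measure on which $\tau$ varies by at most $\delta_0$. By Poincar\'e recurrence there is $r$ with $C\lambda^r\le c_0$ and $\mu(A'\cap f^{-r}A')>0$. For $u$ in this intersection put
\[
v=\Theta u,\qquad v'=f^{-r}\Theta f^ru,\qquad\tau'=\tau(f^ru)-\tau(u).
\]
Then $\|v-v'\|\ge c_0$ and $|\tau'|\le\delta_0$. For some $C'$ and all $n\ge0$, each of
\[
\|v_{-n}'-v_{-n}\|,\qquad\|v_n'-\Psi_{\tau'}v_n\|,\qquad\|v_n-\Psi_{-\tau'}v_n'\|
\]
is at most $C'\lambda^n$. By Step 2, we may restrict $u$ to a subset of positive measure so that the images of $\mu$ under $v$ and $v'$ are both at most $M\mu$, for some $M$.

Take $t$ with $C'\lambda^t\le\delta_0$ and $2L\lambda^{2t}\le1$. Consider the image of the restricted measure under $u\mapsto(f^{-t}v,f^{-t}v',\tau',\{t\})$. Add to it its image under the symmetry in (S1), and divide by $2M$. The result is a switch with $\ell_0=2t$, $p=1$ and $K_0=\ell_0(\operatorname{diam}\Lambda)^2$.
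\end{proof}

\subsection{Proofs of the genericity and density lemmas}\label{appdens}

\begin{proof}[Proof of Lemma \ref{lemgen}]
Adding $\Xi$ to $\Phi$ changes the matrix in Assumption \ref{assphi} by at most $C\|\Xi\|_{C^3}|x-x'|$. So the assumption is open.

Let $\Xi$ range over the $\R^m$-valued polynomials of degree at most $5$ in the real and imaginary parts of $\e(x)$. These realise every $3$-jet at one point, and every pair of $2$-jets at two distinct points. Write $\phi=\xi\cdot(\Phi+\Xi)$, where $\xi$ is a unit vector. For $x\ne x'$ and unit vectors $v$, the maps
\[
(\Xi,\xi,x,x')\mapsto\nabla^2\phi(x')-\nabla^2\phi(x),\qquad(\Xi,\xi,x,v)\mapsto\partial_v\nabla^2\phi(x)
\]
are therefore submersions into the symmetric $k\times k$ matrices. The matrices of rank at most $2m$ form finitely many manifolds of codimension at least $(k-2m)(k-2m+1)/2$. For $m\ge3$ and $k\ge5m$ this exceeds $2k+m-1$, which bounds the number of variables other than $\Xi$. By the parametric transversality theorem, both maps avoid these matrices for almost every $\Xi$. By compactness, the second map then gives Assumption \ref{assphi} for $\Phi+\Xi$ near the diagonal $x=x'$, and the first gives it away from the diagonal.
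\end{proof}

\begin{proof}[Proof of Lemma \ref{lemdens}]
Given $\omega_0,\dots,\omega_t$, the variable $y=x_{t+1}$ is uniform on $[0,1]^k$, and $x_n$ equals a constant plus $b^{n-t-1}y$. The sum defining $F$ is thus a smooth function of $y\in\R^k$. Its derivatives of each positive order are bounded uniformly in $t$, the digits and the $w_n$. For a unit vector $\xi$,
\[
b^2\,\nabla_y^2(\xi\cdot F)=\nabla^2(\xi\cdot\Phi)(x_t+w_t)-\nabla^2(\xi\cdot\Phi)(x_t)+O\big(b^{-2}\|\Phi\|_{C^2}\big).
\]
We have $|w_t|\ge1/b$. So if $b$ is large in terms of $\|\Phi\|_{C^2}/c_\Phi$, the Hessian of $\xi\cdot F$ has everywhere at least $2m+1$ singular values that are at least $c_\Phi/(2b^3)$.

Fix a smooth compactly supported $\chi\ge0$ with $\chi\ge1$ on $[0,1]^k$. We claim that
\begin{equation}\label{osc}
\Big|\int e^{2\pi i\xi\cdot F(y)}\chi(y)\,dy\Big|\le C(1+\|\xi\|)^{-m-1/2}\qquad\text{for all }\xi\in\R^m,
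\end{equation}
with the same uniformity. This is the usual stationary phase bound \cite[Chapters VIII and IX]{Ste}, and we recall its proof. By a partition of unity, assume that $\chi$ is supported in a ball of small fixed radius. Diagonalise the Hessian of $\phi=\xi\cdot F/\|\xi\|$ at the centre. Keep the $2m+1$ directions with the largest singular values, and freeze the other variables. In the remaining variables, $\|\nabla\phi(y+v)-\nabla\phi(y)\|\ge\|v\|/C$ on the ball, and all derivatives of $\phi(y+v)-\phi(y)$ in $y$ are $O(\|v\|)$. Squaring the integral and integrating by parts $2m+2$ times in $y$ gives the bound
\[
C\int_{\R^{2m+1}}(1+\|\xi\|\|v\|)^{-2m-2}\,dv\le C\|\xi\|^{-2m-1}.
\]
This proves \eqref{osc}.

The right hand side of \eqref{osc} is summable over $\xi\in\Z^m$. Hence the image of $\chi(y)\,dy$ in $\T^m$ has a uniformly bounded density, and it dominates the conditional law of $F$.
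\end{proof}

\end{document}
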